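\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{pmt}{Positive mass inequality}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the Hirsch--Miao positive mass theorem\\ for manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirsch and Miao proved a sharp positive mass theorem for asymptotically flat manifolds whose boundary mean curvature is bounded by the normal derivative of the conformal Green's function. We give a short proof of the full theorem, including rigidity, in every dimension. The only non-textbook input is the inequality $m\ge0$ for smooth one-ended manifolds without boundary. We use no positive mass theorem for singular metrics, no Ricci flow, and no asymptotic expansion of the Green's function.
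\end{abstract}

\section{Introduction}

Let $n\ge3$, let $e$ be the Euclidean metric, and write $r=|x|$. A smooth connected Riemannian manifold $(M^n,g)$, possibly with compact boundary, is \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to the exterior of a ball in $\R^n$, and in this chart
\[
g-e=O_2(r^{-\tau}),\qquad R_g=O(r^{-q}),\qquad \tau>\tfrac{n-2}{2},\quad q>n.
\]
Here $R_g$ is the scalar curvature, and $O_2$ includes the corresponding decay of two derivatives. The ADM mass $m(g)$ is defined by
\[
\kappa\, m(g)=\lim_{r\to\infty}\int_{|x|=r}(\partial_jg_{ij}-\partial_ig_{jj})\frac{x^i}{r},
\qquad \kappa=2(n-1)|S^{n-1}|.
\]
On a boundary $\Sigma$, the unit normal $\nu$ always points into the manifold, and $H=\dv_\Sigma\nu$. Thus $H=n-1$ for the exterior of the unit ball. The boundary may be disconnected.

\begin{theorem}[Hirsch--Miao {\cite[Theorem 1.2]{HM}}]\label{main}
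Let $(M^n,g)$ be asymptotically flat, with $R_g\ge0$ and nonempty boundary $\Sigma$. Let $u$ solve
\[
\Delta u-\frac{n-2}{4(n-1)}R_gu=0,\qquad u|_\Sigma=1,\qquad u\to0\ \text{at infinity}.
\]
Suppose that
\begin{equation}\label{hyp}
H\le-\frac{n-1}{n-2}\,\partial_\nu u\quad\text{on }\Sigma.
\end{equation}
Then $m(g)\ge0$. Equality holds if and only if $(M,g)$ is isometric to $\R^n$ minus an open round ball.
\end{theorem}

We deduce this from the following statement, which is also the starting point of \cite{HM}.

\begin{pmt}
A smooth asymptotically flat manifold with one end, no boundary and $R\ge0$ has $m\ge0$.
\end{pmt}

This is due to Schoen and Yau \cite{SY79}, \cite[Theorem 5.3]{SY17}. See also Witten \cite{W} for spin manifolds and Brendle--Wang \cite{BW} for a recent approach in all dimensions. We do not use its equality case.

\paragraph{Previous proofs.}
Following Bunting--Masood-ul-Alam \cite{BM} and Bray \cite{Bray}, Hirsch and Miao fill in $\Sigma$ with the one-point compactification of $(M,u^{4/(n-2)}g)$. The result has a corner along $\Sigma$ and a singular point. They expand $u$ at infinity and use the Kelvin transform to obtain Sobolev regularity at that point. They then invoke the smoothing theorems of Miao \cite{Miao}, Shi--Tam \cite{ST} and Mantoulidis--Miao--Tam \cite{MMT}, and solve a conformal equation to remove the negative scalar curvature that smoothing creates. For rigidity they run Ricci flow from the singular metric, following McFeron--Sz\'ekelyhidi \cite{MS}.

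A second route, suggested in \cite[Example 6.3]{HM}, is a conformal reduction to Bray's mass--capacity inequality. This moves the work into that inequality, which Bray also proves by doubling, smoothing and compactifying. Recently Bi and Zhu \cite{BZ} proved it for spin manifolds from the positive mass theorem with arbitrary ends, with a spinorial rigidity argument. For smooth manifolds without boundary, Bi \cite{Bi} removed the spin assumption from their rigidity theorem, using weighted harmonic coordinates, a Bochner formula and the Schoen--Yau Liouville theorem. In dimension three, level set methods give related inequalities under topological assumptions \cite{Miao22}.

\paragraph{What is new.}
Our contribution is a simpler proof. We keep the conformal double, but the singular theory is replaced by three short arguments, all given in full.

\begin{enumerate}
\item \emph{The singular point never appears.} After a small constant is added to $u$, the second end can be closed with an explicit round cap (Lemma~\ref{cap}). This needs only the bounds $0\le u\le1$ at infinity, so general asymptotics are no harder than harmonically flat ones.
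\item \emph{No negative curvature is created.} We make the corner strict and remove it by replacing $|t|$ with its mollification in a formula for the metric. This does not decrease the scalar curvature at any point (Lemma~\ref{corner}). So $m\ge0$ follows without a conformal correction.
\item \emph{Rigidity comes from using both halves of the double.} If $m=0$, a variation supported away from $\Sigma$ shows that $g$ and $u^{4/(n-2)}g$ are both Ricci-flat. A local computation then makes $g$ a cone metric, which gives flatness and the roundness of $\Sigma$ together. We never need regularity of the limit metric at the corner or at the added point.
\end{enumerate}

The individual devices have precedents. Adding a constant to the conformal factor is used in \cite{BZ} to preserve completeness. Truncating a supersolution is an idea of Lohkamp \cite{L}. Gluing statements like Lemma~\ref{corner} are known \cite{BMN,G,BH}; we give a direct proof. The variation is that of Schoen and Yau \cite{SY79}, in a form close to \cite[\S2]{Bi}. The computation for two conformal Einstein metrics goes back to Brinkmann \cite{Br}.

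\paragraph{Standard formulas.}
Put $p=\frac4{n-2}$, $a=\frac{4(n-1)}{n-2}$ and $L_g=-a\Delta_g+R_g$. For $w>0$,
\begin{equation}\label{conf}
R_{w^pg}=w^{-p-1}L_gw,\qquad
H_{w^pg}=w^{-p/2-1}\Big(Hw+\frac a2\,\partial_\nu w\Big).
\end{equation}
Suppose that $g$ is asymptotically flat, and that $w$ is harmonic near infinity and tends to $1$. Comparison with $r^{2-n}(1-r^{-\tau/2})$, which is superharmonic for large $r$, and the Schauder estimates give $w-1=O_2(r^{2-n})$. Hence $w^pg$ is asymptotically flat, and the definition of mass gives
\begin{equation}\label{mass}
\kappa\,m(w^pg)=\kappa\,m(g)-a\,\Phi(w),
\end{equation}
where $\Phi(w)$ is the outward flux of $\nabla w$ through a large coordinate sphere.

\section{Closing an end and removing a corner}

\begin{lemma}\label{cap}
Let $(M,g)$ be asymptotically flat, and let $W$ be a smooth function with $c\le W\le1/c$ for some $c>0$. Suppose that $G=W^pg$ has $R_G\ge0$. Then, for any compact $K\subset M$, the compact manifold $M\cup\{\infty\}$ has a smooth metric with $R\ge0$ that equals $G$ on $K$.
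\end{lemma}

\begin{proof}
For large $\ell$ let $\beta=\Lambda(1+r^2/\ell^2)^{-(n-2)/2}$, so that $\beta^pe$ is a round metric on $S^n=\R^n\cup\{\infty\}$. Choose $\Lambda$ and then $T>2$, both independent of $\ell$, so that
\[
\beta\ge2/c\quad\text{for }r\le2\ell,\qquad \beta\le c/2\quad\text{for }r\ge T\ell.
\]
Let $g'=e+\chi\big(r/(T\ell)\big)(g-e)$, where $\chi$ is a fixed cutoff equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. In the coordinates $y=x/\ell$, the metric $\ell^{-2}\beta^pg'$ equals a fixed round metric for $|y|\ge3T$. As $\ell\to\infty$, it converges to that metric in $C^2$ on $1\le|y|\le3T$. Fix $\ell$ so large that $\{r\ge\ell\}$ misses $K$ and $\beta^pg'$ has positive scalar curvature there.

We join $G$ to $\beta^pg'$ on the annulus $\ell\le r\le2T\ell$, where $g'=g$. There the function $b=\beta/W$ satisfies $b^pG=\beta^pg'$, so $L_Gb>0$ by \eqref{conf}. Let $F$ be a smooth concave function with $F(z)=z$ for $z\le\frac12$ and $F(z)=1$ for $z\ge2$. Concavity gives $F'\ge0$ and $F(z)-zF'(z)\ge F(0)=0$. Therefore
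\[
L_G\big(F(b)\big)=F'(b)\,L_Gb-aF''(b)\,|\nabla b|_G^2+\big(F(b)-bF'(b)\big)R_G\ \ge\ 0.
\]
So $F(b)^pG$ has $R\ge0$ on the annulus. It equals $G$ for $r\le2\ell$ and $\beta^pg'$ for $r\ge T\ell$. Extend it inwards by $G$ and outwards by $\beta^pg'$.
\end{proof}

\begin{lemma}\label{corner}
Let $(M_\pm,g_\pm)$ have $R\ge0$ and a common compact boundary $\Sigma$, on which they induce the same metric. Suppose that $H_++H_-<0$. Then for small $\varepsilon>0$ there is a smooth metric with $R\ge0$ on $M_+\cup_\Sigma M_-$ that equals $g_\pm$ outside the $\varepsilon$-neighbourhood of $\Sigma$. These metrics converge uniformly to $g_\pm$ on $M_\pm$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Glue using Fermi coordinates, so that $g_\pm=dt^2+\gamma_\pm(t)$ for $\pm t\ge0$. Extend each family $\gamma_\pm$ smoothly past $t=0$. Since $\gamma_+(0)=\gamma_-(0)$, the tensor $B=(\gamma_+-\gamma_-)/(2t)$ is smooth, and $\tr B(0)=H_++H_-$. The glued metric is $dt^2+\gamma$, where
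\[
\gamma=\tfrac12(\gamma_++\gamma_-)+|t|\,B.
\]
Define $\gamma_\varepsilon$ by replacing $|t|$ here with $\rho=|\cdot|*\varphi_\varepsilon$. The mollifier $\varphi_\varepsilon$ is the standard one: it is even, supported in $[-\varepsilon,\varepsilon]$, and nonincreasing in $|t|$. Then $\gamma_\varepsilon$ is smooth, and $\gamma_\varepsilon=\gamma+\eta B$ with $\eta=\rho-|t|$.

The function $\eta$ vanishes for $|t|\ge\varepsilon$, and $|\eta|\le\varepsilon$, $|\eta'|\le1$. For $t\ne0$, the function $\eta''=2\varphi_\varepsilon\ge0$ is nonincreasing in $|t|$. Integrating from $|t|$ to $\varepsilon$ thus gives
\begin{equation}\label{eta}
|\eta'|\le\varepsilon\eta'',\qquad|\eta|\le\varepsilon^2\eta''.
\end{equation}
The scalar curvature of a metric $dt^2+\gamma$ is
\[
R_\gamma-\tr_\gamma\gamma''+\tfrac34|\gamma'|_\gamma^2-\tfrac14(\tr_\gamma\gamma')^2.
\]
So for $0<|t|\le\varepsilon$, with constants independent of $\varepsilon$,
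\[
R_{dt^2+\gamma_\varepsilon}-R_{dt^2+\gamma}
=-\eta''\tr_{\gamma_\varepsilon}B+O(|\eta|+|\eta'|)
=\eta''\big(-H_+-H_-+O(\varepsilon)\big),
\]
where the last step uses \eqref{eta}. This is nonnegative for small $\varepsilon$. Hence $R_{dt^2+\gamma_\varepsilon}\ge0$ for $t\neq0$, and at $t=0$ by continuity.
\end{proof}

\section{The inequality}\label{ineq}

Assume the hypotheses of Theorem~\ref{main}. By the maximum principle, $0<u<1$ on $M\setminus\Sigma$. Let $v$ be the harmonic function with $v|_\Sigma=1$ and $v\to0$ at infinity. Then $0<v\le1$, and $\partial_\nu v<0$ on $\Sigma$ by the Hopf lemma.

Take two copies $M_\pm$ of $M$. For small $\delta>0$ give them the metrics $g_\pm=W_\pm^pg$, where
\[
W_+=1+\delta v,\qquad W_-=\delta^2+(1+\delta-\delta^2)\,u.
\]
Both metrics have $R\ge0$, because $L_gW_+=R_gW_+$ and $L_gW_-=\delta^2R_g$. On $\Sigma$ we have $W_+=W_-=1+\delta$, so the induced metrics agree. Hypothesis \eqref{hyp} says that $H+\frac a4\partial_\nu u\le0$. Thus, by \eqref{conf}, for small $\delta$,
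\[
(1+\delta)^{p/2+1}(H_++H_-)
=2(1+\delta)\Big(H+\frac a4\,\partial_\nu u\Big)+\frac{a\delta}2\big(\partial_\nu v-\delta\,\partial_\nu u\big)<0.
\]

Since $\delta^2\le W_-\le2$, Lemma~\ref{cap} closes the end of $M_-$, changing $g_-$ only where $r>1/\delta$. Lemma~\ref{corner} then removes the corner. We take $\varepsilon\le\delta$ so small that this changes the metric by at most $\delta$ in $C^0$. Write $N=M_+\cup_\Sigma M_-$. We have obtained a smooth asymptotically flat metric $G_\delta$ with $R\ge0$ on $\widehat N=N\cup\{\infty_-\}$, a manifold with one end and no boundary. Near infinity $G_\delta=g_+$, so the positive mass inequality and \eqref{mass} give
\begin{equation}\label{md}
0\le m(G_\delta)=m(g)-\delta\,\frac a\kappa\,\Phi(v).
\end{equation}
Letting $\delta\to0$ proves that $m(g)\ge0$.

\section{Rigidity}

The exterior of a Euclidean ball of radius $r_0$ has zero mass. It satisfies \eqref{hyp} with equality, since $u=(r_0/r)^{n-2}$. Conversely, suppose that $m(g)=0$.

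\subsection*{Step 1. Both $g$ and $u^pg$ are Ricci-flat}

Let $G$ be the metric on $N$ equal to $g$ on $M_+$ and to $u^pg$ on $M_-$. By construction, $G_\delta\to G$ uniformly on $M_+$ and on compact subsets of $M_-$, and smoothly on compact subsets of $N\setminus\Sigma$. By \eqref{md}, $m(G_\delta)\to0$.

Fix a smooth symmetric $2$-tensor $k$ with compact support $K\subset N\setminus\Sigma$. For small $\delta$ and $|s|$ put
\[
h=G_\delta+sk,\qquad f=R_h-R_{G_\delta}.
\]
Below, $C$ denotes constants independent of $\delta$ and $s$, and integrals are over $(\widehat N,h)$ unless indicated otherwise. The function $f$ is supported in $K$, and
\[
|f|\le C|s|,\qquad f\le R_h,\qquad m(h)=m(G_\delta).
\]

Every compactly supported Lipschitz function $\psi$ on $\widehat N$ satisfies
\begin{equation}\label{poin}
\int_K\psi^2\le C\int|\nabla\psi|^2.
\end{equation}
To see this, fix a coordinate annulus $A$ in the end of $M_+$, and a compact connected smooth domain $\Omega\subset N$ containing $A\cup K$. On $M_+\cup\Omega$ the metrics $h$ are uniformly equivalent to $G$, so we may compute with $G$. Integration along rays and Cauchy--Schwarz give $\int_A\psi^2\le C\int_{M_+}|\nabla\psi|^2$, because $\int_1^\infty r^{1-n}dr<\infty$. The Poincar\'e inequality $\int_\Omega\psi^2\le C\int_\Omega|\nabla\psi|^2+C\int_A\psi^2$ now gives \eqref{poin}.

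Let $\mathcal D\subset L^{2n/(n-2)}$ be the completion of $C_c^\infty(\widehat N)$ in the norm $\|\nabla\psi\|_{L^2}$. For small $|s|$, \eqref{poin} gives
\begin{equation}\label{coer}
Q(\psi):=\int\big(a|\nabla\psi|^2+f\psi^2\big)\ge\int|\nabla\psi|^2\qquad(\psi\in\mathcal D).
\end{equation}
So $Q$ has a unique minimizer $w=1+\psi$ on $1+\mathcal D$. It is smooth and solves $a\Delta_hw=fw$. It tends to $1$ at infinity by interior estimates, since $\psi\in L^{2n/(n-2)}$. As $|w|$ is also a minimizer, $w\ge0$, and then $w>0$ by the strong maximum principle. Testing the equation with $\psi$ gives $Q(\psi)=-\int f\psi$. Together with \eqref{poin} and \eqref{coer}, this yields $\|\psi\|_{L^2(K)}\le C|s|$.

Now $L_hw=(R_h-f)w\ge0$, so the positive mass inequality applies to $w^ph$. By \eqref{mass} and the divergence theorem,
\[
\kappa\,m(G_\delta)\ \ge\ a\,\Phi(w)=\int fw\ \ge\ \int f-Cs^2.
\]
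Letting $\delta\to0$, we find that
\[
\int_K\big(R_{G+sk}-R_G\big)\,dV_{G+sk}\le Cs^2
\]
for small $s$ of either sign. The left side is smooth in $s$ and vanishes at $s=0$, so its derivative vanishes there too:
\[
0=\int_K\big(\dv\dv k-\Delta\tr k-\langle\Ric_G,k\rangle\big)\,dV_G=-\int_K\langle\Ric_G,k\rangle\,dV_G.
\]
Since $k$ was arbitrary, $\Ric_G=0$ on both halves of $N$.

\subsection*{Step 2. $(M,g)$ is the exterior of a ball}

Write $u^pg=\phi^{-2}g$, with $\phi=u^{-2/(n-2)}$. All derivatives are now taken with respect to $g$. By Step 1 and the conformal formula for the Ricci tensor,
\[
0=\phi^2\big(\Ric_{\phi^{-2}g}-\Ric_g\big)=(n-2)\,\phi\,\nabla^2\phi+\big(\phi\Delta\phi-(n-1)|\nabla\phi|^2\big)g.
\]
Hence $\nabla^2\phi=\lambda g$ for a function $\lambda$, and substituting back gives $|\nabla\phi|^2=2\lambda\phi$. Differentiating this identity gives $2\lambda\,d\phi=2\lambda\,d\phi+2\phi\,d\lambda$. So $\lambda$ is constant, and it is positive because $\phi$ is not constant. The function $t=\sqrt{2\phi/\lambda}$ therefore satisfies
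\[
|\nabla t|=1,\qquad\nabla^2t=t^{-1}(g-dt^2).
\]
It tends to infinity at infinity, and it takes its minimum $t_0>0$ exactly on $\Sigma$. Its gradient flow thus identifies $M$ with $[t_0,\infty)\times\Sigma$, with $g=dt^2+\gamma(t)$ and $\gamma'=2\gamma/t$. That is,
\[
g=dt^2+t^2\sigma
\]
for a fixed metric $\sigma$ on $\Sigma$.

On such a cone, $t^2|\Rm_g|$ is constant along each ray. It also tends to zero, because $t=t_0+\operatorname{dist}(\cdot,\Sigma)=O(r)$ and $|\Rm_g|=O(r^{-2-\tau})$. So $g$ is flat and $\sigma$ has constant curvature $1$.

Finally, the inclusion $\{t\}\times\Sigma\to M$ is a homotopy equivalence. For large $t$ it factors through the exterior of a coordinate ball, which is simply connected since $n\ge3$. So $\Sigma$ is connected and simply connected, and $(\Sigma,\sigma)$ is the unit sphere. Hence $(M,g)$ is isometric to $\{x\in\R^n:|x|\ge t_0\}$. This completes the proof of Theorem~\ref{main}.\qed

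\begin{remark}
As in \cite{HM}, we stated the theorem for one end. The proof also covers finitely many asymptotically flat ends, with $u,v\to0$ in each. To treat the mass of an end $E$ of $M_+$, close all the other ends of $N$ by Lemma~\ref{cap}, whose proof takes place in a single end. In Step 1, use $E$ in place of $M_+$ in the proof of \eqref{poin}. Nothing else changes.
\end{remark}

\end{document}
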